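# Deciding Fluted Formulas over Hierarchies of Transitive Relations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fluted fragment of first-order logic with several transitive relations. We prove that two such relations make satisfiability and finite satisfiability undecidable, even with two variables and without equality. This settles the case left open by Pratt-Hartmann and Tendera. We also establish a tree-like model property for any number of *nested* transitive relations and derive that satisfiability is then decidable, even with qualified number restrictions on these relations. Thus, satisfiability over a hierarchy of transitive relations is decidable exactly if the hierarchy is a chain.

## 1 Introduction

Decidable fragments of first-order logic provide a common setting for the modal and description logics used in knowledge representation. One of the oldest is the *fluted fragment* $\mathcal{FL}$, which goes back to Quine (1969) and requires variables to occur in atoms in the order of their quantification. It contains $\mathcal{ALC}$ with all Boolean operations on roles, and its satisfiability problem is decidable, though not elementary (Pratt-Hartmann, Szwast, and Tendera 2019). Since $\mathcal{FL}$ cannot express transitivity, transitive relations have been added as a built-in feature. With one such relation, satisfiability is decidable, also in the presence of equality or counting quantifiers. It is undecidable with three, and with two if equality or counting is available (Pratt-Hartmann and Tendera 2022; 2023). The case of two transitive relations and nothing else was left open by Pratt-Hartmann and Tendera (2019; 2022) and, to our knowledge, has remained so. It arises as soon as an ontology uses two part-whole relations. For instance, the following fluted sentence says that every engine that is part of an aircraft is one of its functional units:

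$$\forall x_1\big(\mathsf{Aircraft}(x_1)\to\forall x_2(\mathsf{hasPart}(x_1,x_2)\wedge \mathsf{Engine}(x_2)\to \mathsf{hasUnit}(x_1,x_2))\big).$$

Such *conditional inclusions* are the source of the difficulty. They turn edges of one transitive relation into edges of another, which then take part in further paths. The finite model property is lost, even if one relation contains the other. On the other hand, the undecidability proofs for the two-variable guarded fragment with two transitive relations (Kieroński 2005; Kazakov 2006) build grids using formulas that are not fluted.

In this paper, we consider any finite set of transitive relations with prescribed inclusions. We prove that satisfiability is decidable if and only if the inclusions order the relations linearly. For decidability, our starting point is the analysis of the description logic $\mathcal{SQ}$ by Gutiérrez-Basulto, Ibáñez-García, and Jung (2018), later extended by Gogacz et al. (2019). They exploit that an at-most restriction on a transitive role is inherited by successors. Each element therefore has only boundedly many *witnesses* that must not be duplicated, and a model unravels into a tree of bags that hand these witnesses on. In $\mathcal{SQ}$, witnesses are handed on only while the role stays the same. Conditional inclusions force elements to be handed on across a change of relation, and our dichotomy reflects what happens then.

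For nested relations (Section 3), we (*i*) generalize at-most restrictions to *patterns* that follow paths through several relations, (*ii*) show that the resulting witness sets are still bounded and support an unraveling, and (*iii*) recover the transitive relations from the unraveling in monadic second-order logic (MSO). For two incomparable relations (Section 4), we show that a sentence can dictate which elements are handed on at each change, and can replace an element by its predecessor. These elements then act as the heads of an automaton, and two heads suffice to verify a computation.

## 2 Preliminaries

**Syntax.** We use relational signatures without equality and the variables $x_1,x_2,\dots$. For $m\ge 0$, the *$m$-formulas* are generated as follows.

- $\top$ is an $m$-formula, and so is $P(x_{m-r+1},\dots,x_m)$ for every predicate $P$ of arity $r\le m$.
- The $m$-formulas are closed under $\neg$ and $\wedge$.
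- If $\psi$ is an $(m{+}1)$-formula, then $\exists x_{m+1}\psi$ is an $m$-formula.

We use the usual abbreviations. The sentences of $\mathcal{FL}$ are the $0$-formulas, and those of $\mathcal{FL}^2$ use only $x_1$ and $x_2$.

A *hierarchy* $\mathcal H$ is a finite set of binary predicates with a preorder $\sqsubseteq$. It is a *chain* if any two members are comparable. Binary predicates outside $\mathcal H$ are *ordinary*. The logic $\mathcal{FLQ}$ extends $\mathcal{FL}$ with *number restrictions* $({\geqslant}\,n\ T.\psi)(x_m)$, which are $m$-formulas for $m\geq 1$. Here $\psi$ is a $1$-formula, and $T$ is a member of $\mathcal H$ or the universal relation $U$.

**Semantics.** An *$\mathcal H$-interpretation* $\mathcal I$ is a first-order structure with non-empty domain $\Delta^{\mathcal I}$ in which every $T\in\mathcal H$ is transitive and $T\sqsubseteq T'$ implies $T^{\mathcal I}\subseteq T'^{\mathcal I}$. We set $U^{\mathcal I}=\Delta^{\mathcal I}\times\Delta^{\mathcal I}$. An element satisfies $({\geqslant}\,n\ T.\psi)$ if at least $n$ of its $T$-successors satisfy $\psi$. Models and (finite) satisfiability always refer to $\mathcal H$-interpretations.

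**Normal Form.** A *clause of width $m+1$* is a sentence
$$\forall x_1\cdots\forall x_m(\alpha\to \mathsf Q x_{m+1}\,\beta),\qquad \mathsf Q\in\{\exists,\forall\},$$
where $\alpha$ is an $m$-formula, $\beta$ is an $(m{+}1)$-formula, and both are free of quantifiers and number restrictions. It is *existential* or *universal* according to $\mathsf Q$. A *counting clause* has the form $\forall x_1(A(x_1)\leftrightarrow({\geqslant}\,n\ T.B)(x_1))$ with unary predicates $A,B$. A *normal form* is a finite set of clauses of width 2 and counting clauses, with unary and binary predicates only. The next lemma adapts the variable elimination of Pratt-Hartmann (2021) and Kojelis (2025).

**Lemma 1.** *From an $\mathcal{FLQ}$ sentence $\varphi$, one can compute finitely many normal forms such that $\varphi$ is satisfiable iff one of them is.*

**Additional Notation for Chains.** After merging equivalent predicates, a chain has the form $T_1\sqsubseteq\dots\sqsubseteq T_k$. We set $K=k+1$ and $T_K=U$. The *level* $\ell(d,e)$ of a pair is the least $i$ such that $(d,e)$ is in $T_i$. We write $d\preceq_i e$ if $d=e$ or $\ell(d,e)\le i$. Each $\preceq_i$ is a preorder, and these preorders grow with $i$.

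## 3 Tree Decompositions

With one transitive relation, $\mathcal{FL}$ has the finite model property (Pratt-Hartmann and Tendera 2022). This fails already for two nested relations.

**Example 1.** The following can be said in $\mathcal{FL}^2$. The set $A$ is non-empty. Every element of $A$ has a successor in $B$ at level 1 and another at level 2. Every element of $B$ has a $T_2$-successor in $A$. Finally, $T_2$ implies $T_1$ between elements of $B$.

A model is $\mathbb N$, where $A$ and $B$ are the even and odd numbers, $T_2$ is $<$, and $T_1$ holds of $(m,n)$ iff $n\ge m+2$. In a finite model, some $d\in A$ is $T_2$-reachable from all its $T_2$-successors in $A\cup B$. Let $e_1,e_2\in B$ be successors of $d$ at levels 1 and 2. Then $(e_1,e_2)$ is in $T_2$, hence in $T_1$. This puts $(d,e_2)$ in $T_1$, a contradiction.

For the rest of this section, fix a chain and a normal form $\Phi$. We first dispose of the ordinary predicates. A *frame* is an $\mathcal H$-interpretation of only $\mathcal H$ and the unary predicates of $\Phi$. The *type* $\mathsf{tp}(d)$ is the set of unary predicates true at $d$, and the *link* from $d$ to $e$ is $(\ell(d,e),\mathsf{tp}(e))$. A *completion* of this link assigns truth values to the ordinary atoms $P(d,e)$. The link and its completion determine the truth of $\beta(d,e)$ for every clause of width 2.

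A clause *applies* to $d$ if its $\alpha$ holds at $d$. A completion is *safe* if it satisfies the $\beta$ of every universal clause that applies to $d$. We call $d$ *good* if:

- **(G₁)** every link from $d$ has a safe completion;
- **(G₂)** there are at most $|\Phi|$ distinct elements, and safe completions of the links from $d$ to them, such that the $\beta$ of each existential clause applying to $d$ is satisfied by one of these.

**Lemma 2.** *A frame can be expanded to a model of $\Phi$ iff it satisfies the counting clauses and all its elements are good. This condition is expressed by a first-order sentence with equality that is computable from $\Phi$.*

Since $\Phi$ can force all elements of one type to be related to all elements of another, frames need not have bounded tree-width. We therefore decompose a sparse structure from which the frame can be recovered.

A *color* is a pair $(t,L)$ of a type $t$ and a set $L$ of links. The color $\mathsf{col}(d)$ of an element of an interpretation consists of its type and the set of all links from it. A pair of colors $((t,L),(t',L'))$ *skips* level $i$ if $(i,t')\notin L$. Thus $\ell(d,e)\neq i$ whenever $(\mathsf{col}(d),\mathsf{col}(e))$ skips $i$.

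**Definition 1.** A *skeleton* is a non-empty set $\Delta$ with a coloring $\mathsf c$ and binary relations $E_1\subseteq\dots\subseteq E_k$. Its *closure* $\mathcal J$ has domain $\Delta$ and takes its types from the colors. Starting from $T_K^{\mathcal J}=\Delta\times\Delta$, for $i=k,\dots,1$ the relation $T_i^{\mathcal J}$ is the transitive closure of
$$G_i=E_i\cup\{(u,v)\in T_{i+1}^{\mathcal J}\mid (\mathsf c(u),\mathsf c(v))\text{ skips } i+1\}.$$

As $G_i\subseteq T^{\mathcal J}_{i+1}$, the closure is a frame. A *tree decomposition* of a skeleton is a tree with a *bag* $\Delta_w\subseteq\Delta$ for each node $w$. Every pair in some $E_i$ must lie in a common bag, and the nodes containing any given element must form a non-empty connected set.

### 3.1 Tree-like Model Property for Chains

Our first main result is that skeletons with small bags suffice.

**Theorem 1.** *One can compute from $\Phi$ a number $N$ with the following property. If $\Phi$ is satisfiable, then some countable skeleton has a tree decomposition with bags of size at most $2N$ and a closure that can be expanded to a model of $\Phi$.*

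Let $\mathcal I$ be a countable model of $\Phi$, and let $M\geq 1$ bound the numbers in $\Phi$. The witness sets used for $\mathcal{SQ}$ are too small for our purposes.

**Example 2.** Suppose that $d$ has at most one $T_1$-successor in $C$, and that all its $T_2$-successors in $B$ are $T_1$-successors. Suppose also that every element of $B$ has a $T_1$-successor in $C$. Then all $T_2$-successors of $d$ in $B$ share one element of $C$. The elements on a $T_2$-path from $d$ need not inherit the at-most restriction, yet they have to hand this element on.

What they do inherit is a bound on the elements of $C$ that are reached by a $T_2$-step into $B$ followed by a $T_1$-step. This suggests the following definition.

**Definition 2.** A *pattern of height $j$* is a sequence of colors $\sigma=(b_j,b_{j-1},\dots,b_i)$ with $1\le i\le j\le K$. For $d\in\Delta^{\mathcal I}$, let $\sigma(d)$ be the set of endpoints $e_i$ of all sequences
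$$d\preceq_j e_j\preceq_{j-1}e_{j-1}\preceq_{j-2}\dots\preceq_i e_i\qquad\text{with }\mathsf{col}(e_h)=b_h\text{ for }i\le h\le j.$$
If $|\sigma(d)|\le M$, then the members of $\sigma(d)$ are *$\sigma$-witnesses of $d$*. The set $\mathsf{Wit}(d)$ is the least set that contains $d$ and all $\sigma$-witnesses of its members, for all $\sigma$.

For $\sigma$ of height $j$, we clearly have:

- **(P₁)** $e\in\sigma(d)$ implies $d\preceq_j e$;
- **(P₂)** $d\preceq_j d'$ implies $\sigma(d')\subseteq\sigma(d)$.

Property (P₂) takes over the role that inheritance of at-most restrictions plays in $\mathcal{SQ}$. Let $p$ be the number of patterns, which depends only on $\Phi$ and $K$.

**Lemma 3.** *For every $d$, we have $|\mathsf{Wit}(d)|\le N:=(pM+1)^{(p+1)^K}$.*

We now unravel $\mathcal I$ in the manner of guarded unravelings (Grädel and Walukiewicz 1999). A *block* is a set $\mathsf{Wit}(d)\cup\mathsf{Wit}(e)$ with $d,e\in\Delta^{\mathcal I}$. A block that contains $f$ includes $\mathsf{Wit}(f)$. The nodes of the tree are the finite sequences of blocks that start with some fixed block, and $X_w$ is the last block of $w$.

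Consider all pairs $(w,d)$ with $d\in X_w$. Identify $(w,d)$ with $(w',d)$ whenever $w'$ is a child of $w$ and $d\in X_w\cap X_{w'}$. Let $\Delta$ be the set of the resulting classes $[w,d]$, and put
$$\tau([w,d])=d,\qquad \mathsf c([w,d])=\mathsf{col}(d),\qquad \Delta_w=\{[w,d]\mid d\in X_w\}.$$
Let $(u,v)\in E_i$ iff $u$ and $v$ share a bag and $\ell(\tau u,\tau v)\le i$. This is a countable skeleton, and the $\Delta_w$ form a tree decomposition with bags of size at most $2N$. Let $\mathcal J$ be its closure.

**Lemma 4.** *For all $u,v\in\Delta$ and $e\in\Delta^{\mathcal I}$:*

1. *$\ell(\tau u,\tau v)\le\ell(u,v)$;*
2. *the link from $u$ to $v$ in $\mathcal J$ is also a link from $\tau u$ in $\mathcal I$;*
3. *there is a $v'\in\Delta$ with $\tau v'=e$ and $\ell(u,v')=\ell(\tau u,e)$.*

It remains to ensure that counted elements are not duplicated. For $u\in\Delta_w$ and $e\in\mathsf{Wit}(\tau u)$, let $u[e]=[w,e]$. This does not depend on $w$, because the nodes containing $u$ are connected and all their blocks contain $e$. Note that $u[\tau u]=u$. Moreover, if $u$ and $v$ share a bag, then $u[e]=v[e]$ whenever both are defined. The key lemma extends this to pairs that are related only in the closure.

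**Lemma 5.** *Let $\sigma$ have height $j$, and suppose that $\ell(u,v)\le j$, $|\sigma(\tau u)|\le M$, and $e\in\sigma(\tau v)$. Then $u[e]$ and $v[e]$ are defined and equal.*

In Appendix C, we prove both lemmas and derive Theorem 1 from them.

### 3.2 Decision Procedure

We use the following consequence of Rabin's theorem (Rabin 1969; Courcelle 1989). Given an MSO sentence and a number $n$, it is decidable whether the sentence has a countable model with a tree decomposition whose bags have size at most $n$. Defining transitive relations in MSO over a tree-like structure is an approach of Ganzinger, Meyer, and Veanes (1999).

Represent colors by unary predicates. Transitive closure is MSO-definable, so Definition 1 yields MSO formulas for $T_k^{\mathcal J},\dots,T_1^{\mathcal J}$ in turn. Substituting them into the sentence of Lemma 2 gives an MSO sentence $\Psi$ that defines the skeletons whose closure expands to a model of $\Phi$. Every model of $\Psi$ shows that $\Phi$ is satisfiable. Conversely, if $\Phi$ is satisfiable, then by Theorem 1 the sentence $\Psi$ has a countable model with bags of size at most $2N$. Together with Lemma 1, this proves the following.

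**Theorem 2.** *Given a chain $\mathcal H$ and an $\mathcal{FLQ}$ sentence, it is decidable whether the sentence is satisfiable.*

## 4 Automata-Based Undecidability

We now turn to two transitive relations $R$ and $S$ with no prescribed inclusion. We start with the automata model that describes how sets of elements are handed on. It is a variant of the multi-head automata of Rosenberg (1966).

**Head Automata.** A *head automaton* over an alphabet $\Gamma$ has finitely many states, some of them *final*. Each state $q$ comes with sets of letters $\mathsf{ok}(q)$, $\mathsf{stay}(q)$, $\mathsf{move}(q)$ and a set of states $\mathsf{next}(q)$. A *run* on $\gamma_0\cdots\gamma_n$ is a sequence $(q_0,H_0),(q_1,H_1),\dots$ of states and sets of positions such that $H_0=\{n\}$, $q_{t+1}\in\mathsf{next}(q_t)$,
$$H_{t+1}=\{j\in H_t\mid\gamma_j\in\mathsf{stay}(q_t)\}\cup\{j-1\mid j\in H_t,\ j>0,\ \gamma_j\in\mathsf{move}(q_t)\},$$
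and $\gamma_j\in\mathsf{ok}(q_t)$ for all $j\in H_t$. A run is *complete* if it is infinite or ends in a final state.

**General Picture.** A model will spell out a computation along a path whose edges alternate between $R$ and $S$. At each step of the computation, a side branch runs a head automaton backwards over the path. The heads are the elements that the branch hands on. Different branches do not interact, so all $R$-paths and all $S$-paths stay short. We obtain our second main result.

**Theorem 3.** *For $\mathcal{FL}^2$ with two transitive relations, satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. This holds already for guarded sentences in which all other predicates are unary.*

The upper bounds hold for all of first-order logic, so we concentrate on hardness.

**Encoding Computations.** A *sweeping machine* has a finite set of states, including $s_0$, $\mathsf{acc}$, and $\mathsf{rej}$, a finite alphabet $\Sigma$, and a transition function $\delta$. The function maps a state and a symbol from $\Sigma\cup\{\#\}$ to a state and a symbol from $\Sigma$.

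The machine starts in $s_0$ and works in rounds $r=0,1,\dots$. At the start of round $r$, it holds a word of length $r$. It reads this word backwards and then reads $\#$, applying $\delta$ to each symbol. The $r+1$ symbols it writes, in the order of writing, form the word for the next round. If a round would start in $\mathsf{acc}$ or $\mathsf{rej}$, the machine stops and *accepts* or *rejects*, respectively.

Treating $\#$ as a blank, such a machine sweeps back and forth over a growing tape. It can simulate a Turing machine by marking the head on the tape and performing each move during a sweep in the direction of that move. Hence acceptance and rejection are both $\Sigma^0_1$-complete.

Fix a sweeping machine. For $z\in\{0,1\}$, states $s$, and $a\in\Sigma\cup\{\#\}$, the alphabet $\Gamma$ contains:

- the *separators* $\langle z,s\rangle$, of *parity* $z$, and one more separator $\vdash$, of parity 1;
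- the *work letters* $\langle z,s,a\rangle$, of parity $z$;
- the *end markers* $\dashv_{z,a}$.

Let $\mathsf{wr}(\gamma)=\#$ for separators $\gamma$, and let $\mathsf{wr}(\langle z,s,a\rangle)$ be the symbol written by $\delta(s,a)$.

The *history* $h_0h_1\cdots$ starts with $\vdash$. Each round $r$, with $z=r\bmod 2$, contributes the separator $\langle z,s\rangle$ for its starting state $s$. This is followed by $r+1$ work letters $\langle z,s',a\rangle$ that record the current state and the symbol read at each step. If the machine stops, the history ends with the separator for $\mathsf{acc}$ or $\mathsf{rej}$.

Consecutive letters satisfy $h_{n+1}\in\mathsf{succ}(h_n)$, where $\mathsf{succ}$ is defined as follows, with $s'$ the state given by $\delta(s,a)$:

- $\mathsf{succ}(\vdash)=\{\langle0,s_0\rangle\}$;
- $\mathsf{succ}(\langle z,s\rangle)$ is empty if $s\in\{\mathsf{acc},\mathsf{rej}\}$, and otherwise consists of all $\langle z,s,a'\rangle$;
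- $\mathsf{succ}(\langle z,s,a\rangle)$ is $\{\langle1-z,s'\rangle\}$ if $a=\#$, and otherwise consists of all $\langle z,s',a'\rangle$.

This leaves open only the symbols that are read. They are determined by mirroring:

**(∗)** If $h_n$ is a work letter and the last separator before it is at position $m$, then the symbol read in $h_n$ is $\mathsf{wr}(h_{2m-n})$.

Indeed, in round $r$ we have $1\le n-m\le r+1$, and the previous separator is at position $m-r-1$.

### 4.1 Mirror Automaton

The following head automaton checks (∗). Let $\mathit{Sep}$, $\mathit{Work}$, and $\mathit{End}$ be the three classes of letters. Let $\mathit{Goal}_{z,a}$ consist of the separators of parity $z$ and the letters $\gamma$ of parity $1-z$ with $\mathsf{wr}(\gamma)=a$. There is one copy of the table below for each pair $(z,a)$, and only the *test* states are final.

| state | $\mathsf{ok}$ | $\mathsf{stay}$ | $\mathsf{move}$ | $\mathsf{next}$ |
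|---|---|---|---|---|
| *split* | $\Gamma$ | $\mathit{End}$ | $\mathit{End}$ | *walk* |
| *walk* | $\mathit{End}\cup\mathit{Work}$ | $\mathit{End}$ | $\mathit{Work}$ | *walk*, *turn* |
| *turn* | $\mathit{End}\cup\mathit{Sep}$ | $\mathit{Sep}$ | $\mathit{End}$ | *go* |
| *go* | $\Gamma$ | $\emptyset$ | $\Gamma$ | *back*, *test* |
| *back* | $\mathit{Work}$ | $\emptyset$ | $\mathit{Work}$ | *back*, *test* |
| *test* | $\mathit{Goal}_{z,a}$ | $\emptyset$ | $\emptyset$ | none |

Intuitively, one head waits at the end while the other walks to the last separator. Then both move in lockstep until the first head reaches that separator.

**Lemma 6.** *Let $h_0\cdots h_{n-1}$ be a prefix of the history and let $\gamma=\langle z,s,a\rangle\in\mathsf{succ}(h_{n-1})$. There is a complete run from $\mathit{split}_{z,a}$ on $h_0\cdots h_{n-1}\,\gamma\dashv_{z,a}$ iff $\gamma=h_n$. In that case, the run is finite.*

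### 4.2 Fluted Sentence

We use unary predicates $\mathsf{In}_\gamma,\mathsf{Out}_\gamma$ for letters $\gamma$ and $C_q,D_q$ for states $q$. A position $j$ of a word is represented by an *entry* $e_j$ and an *exit* $o_j$. Step $t$ of a run is represented by two elements $c_t$ and $d_t$:
$$o_{j-1}\xrightarrow{R}e_j\xrightarrow{S}o_j,\qquad\qquad c_t\xrightarrow{S}d_t\xrightarrow{R}c_{t+1}.$$
A head on position $j$ at time $t$ is represented by the edge $R(o_j,c_t)$. We use two abbreviations for guarded $\mathcal{FL}^2$ sentences:
$$\begin{aligned}
X\leadsto_T\mathcal Y&\quad\text{for}\quad\forall x_1\big(X(x_1)\to\exists x_2(T(x_1,x_2)\wedge\textstyle\bigvee_{Y\in\mathcal Y}Y(x_2))\big),\\
[X,T,Y]\Rightarrow T'&\quad\text{for}\quad\forall x_1\big(X(x_1)\to\forall x_2(T(x_1,x_2)\to(Y(x_2)\to T'(x_1,x_2)))\big).
\end{aligned}$$
In the second, $T'$ may also be $\bot$. Let $\varphi$ be the conjunction of the following sentences.

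1. $\exists x_1\,\mathsf{Out}_\vdash(x_1)$.
2. $\mathsf{In}_\gamma\leadsto_S\{\mathsf{Out}_\gamma\}$, for all $\gamma$.
3. $\mathsf{Out}_\gamma\leadsto_R\{\mathsf{In}_{\gamma'}\mid\gamma'\in\mathsf{succ}(\gamma)\}$, for all $\gamma\in\mathit{Sep}\cup\mathit{Work}$ not of the form $\langle z,\mathsf{acc}\rangle$.
4. $\mathsf{Out}_{\langle z,s,a\rangle}\leadsto_R\{\mathsf{In}_{\dashv_{z,a}}\}$, for all work letters.
5. $\mathsf{Out}_{\dashv_{z,a}}\leadsto_R\{C_{\mathit{split}_{z,a}}\}$, for all end markers.
6. $C_q\leadsto_S\{D_q\}$ and $D_q\leadsto_R\{C_{q'}\mid q'\in\mathsf{next}(q)\}$, for all non-final $q$.
7. $[\mathsf{Out}_\gamma,R,C_q]\Rightarrow S$ if $\gamma\in\mathsf{ok}(q)$, and $[\mathsf{Out}_\gamma,R,C_q]\Rightarrow\bot$ otherwise.
8. $[\mathsf{Out}_\gamma,S,D_q]\Rightarrow R$ if $\gamma\in\mathsf{stay}(q)$.
9. $[\mathsf{In}_\gamma,S,D_q]\Rightarrow R$ if $\gamma\in\mathsf{move}(q)$.

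By (7) and transitivity, both the entry and the exit of a head's position are $S$-predecessors of $d_t$. Sentences (8) and (9) select which of them is handed on via $R$. Handing on $e_j$ brings along $o_{j-1}$, and so the head moves.

**Lemma 7.** *If $\varphi$ has a model, then the machine does not reject. If $\varphi$ has a finite model, then the machine accepts.*

**Lemma 8.** *If the machine does not reject, then $\varphi$ has a model. If it accepts, then $\varphi$ has a finite model.*

These two lemmas yield Theorem 3. The dichotomy follows.

**Corollary 1.** *Satisfiability of $\mathcal{FL}$ sentences over a hierarchy $\mathcal H$ is decidable iff $\mathcal H$ is a chain. The same holds for $\mathcal{FL}^2$ and $\mathcal{FLQ}$.*

*Proof.* Chains are covered by Theorem 2. Otherwise, write $\varphi$ using two incomparable predicates $R,S\in\mathcal H$. Lemma 7 applies unchanged. To extend a model from Lemma 8, interpret each $T\in\mathcal H$ as the empty relation, $R$, $S$, or the universal relation, according to whether $T$ is above neither of $R$ and $S$, only $R$, only $S$, or both. This is an $\mathcal H$-interpretation. ∎

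## 5 Discussion and Future Work

Theorem 3 completes the classification of $\mathcal{FL}$ by the number of transitive relations: one is decidable and two are not. The boundary is robust. The models in Lemma 8 interpret $R$ and $S$ as strict partial orders with chains of at most four elements, and they remain models when all loops are added. So the result also holds for partial orders and for preorders. In description logic terms, it shows that $\mathcal{ALC}$ with TBoxes and two transitive roles becomes undecidable once value restrictions may use role difference.

Theorem 2 shows that the number of relations is irrelevant as long as they are nested. Restrictions on inclusions are known to restore decidability in related settings, namely for counting over transitive roles without Boolean role operations (Kazakov, Sattler, and Zolin 2007) and for equivalence relations in the guarded fragment (Fiuk 2026).

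We leave three questions open for chains. (*i*) Theorem 2 covers neither equality nor arbitrary counting quantifiers, so for a single relation it does not subsume the results of Pratt-Hartmann and Tendera. Can these features be added? (*ii*) Is finite satisfiability decidable? By Example 1, it differs from satisfiability. (*iii*) No elementary procedure exists for all of $\mathcal{FL}$, but what is the exact complexity for a fixed number of variables?

---

# APPENDIX

## A Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** We proceed in three stages.

*Stage 1 (Clauses).* Work from the inside out. Replace an innermost subformula $\exists x_{m+1}\beta$ by $P(x_1,\dots,x_m)$ for a fresh $P$. Add the clauses $P\to\exists x_{m+1}\beta$ and $\neg P\to\forall x_{m+1}\neg\beta$, universally closed.

Replace an innermost number restriction $({\geqslant}\,n\ T.\psi)(x_m)$ by $A(x_m)$. Add the counting clause for $A$ and $({\geqslant}\,n\ T.B)$ and the clause $\top\to\forall x_1(B(x_1)\leftrightarrow\psi)$, where $A,B$ are fresh.

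What remains of $\varphi$ is a Boolean combination $\varphi'$ of nullary atoms, which we write as $\top\to\forall x_1\varphi'$. All steps preserve satisfiability.

*Stage 2 (Width).* Let $m+1\ge3$ be the maximal width. Let the clauses of this width be given by $\alpha_h,\mathsf Q_h,\beta_h$ for $h\in I$. Predicates of arity $m+1$ occur only in the $\beta_h$, and they are not in $\mathcal H$.

For each $J\subseteq I$, take a fresh $(m{-}1)$-ary predicate $Z_J$ and, for each $(m{+}1)$-ary $P$, a fresh $m$-ary predicate $P_J$. Obtain $\beta_h^J$ from $\beta_h$ by replacing each $P(x_1,\dots,x_{m+1})$ with $P_J(x_2,\dots,x_{m+1})$. Then $x_1$ does not occur in $\beta_h^J$. Replace the clauses of width $m+1$ by the following, for all $J\subseteq I$ and $h\in J$:
$$\forall x_1\cdots\forall x_m\Big(\bigwedge_{g\in J}\alpha_g\to Z_J(x_2,\dots,x_m)\Big),$$
$$\forall x_2\cdots\forall x_m\big(Z_J(x_2,\dots,x_m)\to\mathsf Q_hx_{m+1}\beta_h^J\big).$$
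After renumbering variables, these can be written as clauses of width $m$.

Given a model of the old clauses, let $Z_J(\bar d)$ hold iff there is a $d$ such that $(d,\bar d)$ satisfies $\alpha_g$ for all $g\in J$. For each such $J$ and $\bar d$, fix one such $d$, and let $P_J(\bar d,e)$ hold iff $P(d,\bar d,e)$ holds. This satisfies the new clauses.

Conversely, take a model of the new clauses. For each $m$-tuple $(d,\bar d)$, let $J$ be the set of all $g$ such that the tuple satisfies $\alpha_g$. Then $Z_J(\bar d)$ holds. Let $P(d,\bar d,e)$ hold iff $P_J(\bar d,e)$ holds. This satisfies the old clauses.

Neither direction changes the domain or the old predicates of arity at most $m$. We repeat this stage until the width is at most 2.

*Stage 3 (Cleaning up).* Turn clauses of width 1 into clauses of width 2 by adding a vacuous outer quantifier. Then substitute truth values for the nullary predicates in all possible ways. ∎

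**Proof of Lemma 2.** In a model of $\Phi$, the actual truth values are safe completions, which gives (G₁). Choosing one element for each applicable existential clause gives (G₂).

Conversely, for each $d$, interpret the ordinary atoms $P(d,e)$ by the completions from (G₂) for the elements chosen there, and by any safe completion for all other $e$. The clauses instantiated with $x_1=d$ mention only ordinary atoms with first argument $d$. Hence the choices for different $d$ do not conflict, and all clauses hold.

Finally, there are only finitely many types, links, and completions. So goodness of $d$ is a computable Boolean combination of statements "$d$ has type $t$" and "at least $n$ elements have link $\lambda$ from $d$", with $n\le|\Phi|+1$. ∎

## B Proof of Lemma 3

Every member of $\mathsf{Wit}(d)$ is the endpoint of a sequence $d=d_0,\dots,d_n$ in which each $d_{t+1}$ is a $\sigma_t$-witness of $d_t$. Take a shortest such sequence.

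Suppose that $\sigma_s=\sigma_t$ for some $s<t$, that this pattern has height $j$, and that no pattern between these two occurrences is higher. By (P₁), we have $d_s\preceq_jd_t$. By (P₂), we get $d_{t+1}\in\sigma_s(d_s)$. So $d_{t+1}$ is a $\sigma_s$-witness of $d_s$, which contradicts minimality.

Consequently, a stretch of consecutive patterns of height at most $j$ contains at most $p$ patterns of height $j$. These cut it into at most $p+1$ stretches of height at most $j-1$. Let $L_j$ be the maximal length of a stretch of height at most $j$. Then $L_0=0$ and $L_j+1\le(p+1)(L_{j-1}+1)$, so $n<(p+1)^K$. Each element has at most $pM$ witnesses in total, and the bound follows. ∎

## C Proof of Theorem 1

**Proof of Lemma 4.** For Point 1, we show by downward induction on $i$ that $\tau$ maps $T_i^{\mathcal J}$ into $T_i^{\mathcal I}$. This is trivial for $i=K$. For $i<K$, it suffices to consider $(u,v)\in G_i$, since $T_i^{\mathcal I}$ is transitive. Pairs in $E_i$ are covered by the definition of $E_i$. For the other pairs, induction gives $\ell(\tau u,\tau v)\le i+1$, and level $i+1$ is excluded because the colors skip it.

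For Point 2, let $i=\ell(u,v)$. If $i=1$, then $\ell(\tau u,\tau v)=1$ by Point 1, and the link from $\tau u$ to $\tau v$ is as required. If $i>1$, then $(u,v)\in T_i^{\mathcal J}\setminus G_{i-1}$, so $(\mathsf c(u),\mathsf c(v))$ does not skip $i$. Since $\mathsf c(u)=\mathsf{col}(\tau u)$, this means that $(i,\mathsf{tp}(v))$ is a link from $\tau u$.

For Point 3, let $u\in\Delta_w$, and let $w'$ be the child of $w$ with last block $\mathsf{Wit}(\tau u)\cup\mathsf{Wit}(e)$. Both $u$ and $v'=[w',e]$ lie in $\Delta_{w'}$. The definition of the $E_i$ gives $\ell(u,v')\le\ell(\tau u,e)$, and Point 1 gives equality. ∎

**Proof of Lemma 5.** By Lemma 4(1) and (P₂), we have $e\in\sigma(\tau v)\subseteq\sigma(\tau u)$. Both sets have at most $M$ elements, so $u[e]$ and $v[e]$ are defined. We prove that they are equal by downward induction on $j$.

If $j=K$, then $\sigma(d)$ is the same set for all $d$. Thus $e$ lies in every block, and all pairs $(w,e)$ are identified.

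Let $j<K$. There is a $G_j$-path from $u$ to $v$. By Lemma 4(1) and (P₂), every element $u'$ on it satisfies $\sigma(\tau v)\subseteq\sigma(\tau u')\subseteq\sigma(\tau u)$. So each edge of the path satisfies the hypotheses of the lemma, and we may assume that $(u,v)\in G_j$. We distinguish two cases.

- If $(u,v)\in E_j$, then $u$ and $v$ share a bag, so $u[e]=v[e]$.
- Otherwise, $\ell(u,v)\le j+1$ and $(\mathsf c(u),\mathsf c(v))$ skips $j+1$. Let $\sigma'$ be the pattern of height $j+1$ obtained by putting $\mathsf c(v)$ in front of $\sigma$. Then $e\in\sigma'(\tau v)$, because $\tau v\preceq_{j+1}\tau v$. Moreover, $\sigma'(\tau u)$ is the union of the sets $\sigma(f)$ over all $f$ of color $\mathsf c(v)$ with $\tau u\preceq_{j+1}f$. As level $j+1$ is skipped, each such $f$ satisfies $\tau u\preceq_jf$. By (P₂), we get $\sigma'(\tau u)\subseteq\sigma(\tau u)$, so $|\sigma'(\tau u)|\le M$. The induction hypothesis for $\sigma'$ yields $u[e]=v[e]$. ∎

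**Proof of Theorem 1.** We verify the condition of Lemma 2 for $\mathcal J$. Let $u\in\Delta$. The element $\tau u$ is good and has the same type as $u$. Lemma 4(2) transfers (G₁) to $u$. By Lemma 4(3), distinct elements of $\mathcal I$ have distinct copies whose links from $u$ are the same as the original links from $\tau u$. This transfers (G₂).

It remains to show that $u$ and $\tau u$ agree on each restriction $({\geqslant}\,n\ T_i.B)$ in $\Phi$. If $\tau u$ satisfies it, then so does $u$, again by Lemma 4(3).

Suppose that $\tau u$ has fewer than $n$ $T_i$-successors in $B$, and let $v$ be a $T_i$-successor of $u$ in $B$. Let $\sigma$ be the pattern of height $i$ that consists of the single color $\mathsf c(v)$. Apart from possibly $\tau u$, all members of $\sigma(\tau u)$ are $T_i$-successors of $\tau u$ in $B$. Hence $|\sigma(\tau u)|\le n\le M$. Also $\tau v\in\sigma(\tau v)$. By Lemma 5,
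$$v=v[\tau v]=u[\tau v].$$
So $\tau$ is injective on the $T_i$-successors of $u$ in $B$. By Lemma 4(1), it maps them to $T_i$-successors of $\tau u$ in $B$. Thus there are fewer than $n$ of them. ∎

## D Proof of Theorem 3

**Proof of Lemma 6.** Since $\mathsf{succ}(h_{n-1})$ contains a work letter, $h_n$ exists and differs from $\gamma$ at most in the symbol read. Let $m$ be as in (∗). Then $\gamma=h_n$ iff $a=\mathsf{wr}(h_{2m-n})$.

In the input word, positions $m+1,\dots,n$ hold work letters of parity $z$, and position $m$ holds a separator of parity $z$. Positions $2m-n,\dots,m-1$ hold letters of parity $1-z$, all of which are work letters except possibly the one at $2m-n$. The $\mathsf{ok}$-sets therefore leave only one candidate for a complete run:

- *split* with $\{n+1\}$;
- *walk* with $\{n+1,j\}$, for $j=n,\dots,m+1$;
- *turn* with $\{n+1,m\}$;
- *go* with $\{n,m\}$;
- *back* with $\{n-j,m-j\}$, for $0<j<n-m$;
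- *test* with $\{m,2m-n\}$.

Indeed, *turn* cannot be entered earlier and *walk* cannot be continued longer, because of the letter under the moving head. The state *test* cannot be entered earlier, since $\mathit{Goal}_{z,a}$ contains no work letter of parity $z$. The state *back* cannot be continued longer, since position $m$ holds a separator. All steps before the last satisfy their $\mathsf{ok}$-condition, and the last does so iff $\mathsf{wr}(h_{2m-n})=a$. ∎

**Proof of Lemma 7.** Fix a model of $\varphi$. A *tape* for $\gamma_0\cdots\gamma_n$ consists of elements $o_j\in\mathsf{Out}_{\gamma_j}$ for $0\le j\le n$ and $e_j\in\mathsf{In}_{\gamma_j}$ for $1\le j\le n$, such that $R(o_{j-1},e_j)$ and $S(e_j,o_j)$. The elements need not be distinct.

*Claim.* If a word ending in $\dashv_{z,a}$ has a tape, then there is a complete run on it from $\mathit{split}_{z,a}$.

*Proof of the Claim.* We construct the run together with elements $c_t\in C_{q_t}$ such that $R(o_j,c_t)$ for all $j\in H_t$. Sentence (5) provides $c_0$.

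Given $c_t$, sentence (7) shows that $\gamma_j\in\mathsf{ok}(q_t)$ and $S(o_j,c_t)$ for all $j\in H_t$. If $q_t$ is final, we are done. Otherwise, (6) provides $d_t\in D_{q_t}$, a state $q_{t+1}\in\mathsf{next}(q_t)$, and $c_{t+1}\in C_{q_{t+1}}$ with $S(c_t,d_t)$ and $R(d_t,c_{t+1})$.

Let $j\in H_t$. By transitivity, we have $S(o_j,d_t)$, and also $S(e_j,d_t)$ if $j>0$.

- If $\gamma_j\in\mathsf{stay}(q_t)$, then (8) gives $R(o_j,d_t)$, and hence $R(o_j,c_{t+1})$.
- If $j>0$ and $\gamma_j\in\mathsf{move}(q_t)$, then (9) gives $R(e_j,d_t)$, and hence $R(o_{j-1},c_{t+1})$.

So the invariant holds for $H_{t+1}$. This proves the Claim.

Now start from the tape for $\vdash$ given by (1), and extend it by (3) and (2) for as long as the last letter is not of the form $\langle z,\mathsf{acc}\rangle$. Make the choices so that $(\gamma_{n+1},o_{n+1})$ depends only on $(\gamma_n,o_n)$.

We show by induction that $\gamma_n=h_n$. If $\gamma_n$ is a separator, then it is the only member of $\mathsf{succ}(h_{n-1})$. If $\gamma_n=\langle z,s,a\rangle$, then (4) and (2) provide a tape for $h_0\cdots h_{n-1}\,\gamma_n\dashv_{z,a}$. The Claim and Lemma 6 give $\gamma_n=h_n$.

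If the machine rejects, we thus reach an element of some $\mathsf{Out}_{\langle z,\mathsf{rej}\rangle}$. It violates (3), whose disjunction is empty. If the machine never stops and the model is finite, then the sequence $(\gamma_n,o_n)$ is ultimately periodic. This is impossible, because the distances between consecutive separators in the history grow without bound. ∎

**Proof of Lemma 8.** Assume that the machine does not reject. We use one *cell* $n$ with letter $h_n$ for each position of the history. For each work letter $h_n=\langle z,s,a\rangle$, we use a further cell $n^+$ with letter $\dashv_{z,a}$. The parent of $n>0$ is $n-1$, and the parent of $n^+$ is $n$. We write $\gamma_u$ for the letter of a cell $u$ and $u^-$ for its parent. Each cell $u$ contributes an element $o_u\in\mathsf{Out}_{\gamma_u}$ and, if $u\neq0$, an element $e_u\in\mathsf{In}_{\gamma_u}$.

For each cell $n^+$, take the finite complete run $(q_t,H_t)_{t\le t^*}$ from Lemma 6, viewing each $H_t$ as a set of cells among $0,\dots,n,n^+$. Add elements $c_t\in C_{q_t}$ for $t\le t^*$ and $d_t\in D_{q_t}$ for $t<t^*$, all private to this run. No other unary facts hold. Put
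$$\begin{aligned}
V_t&=\{o_u\mid u\in H_t\}\cup\{e_u\mid u\in H_t,\ u\ne0\},\\
W_t&=\{o_u\mid u\in H_t,\ \gamma_u\in\mathsf{stay}(q_t)\}\cup\{e_u,o_{u^-}\mid u\in H_t,\ u\neq0,\ \gamma_u\in\mathsf{move}(q_t)\}.
\end{aligned}$$
Define $R$ and $S$ by listing the predecessors of each element.

| element | $R$-predecessors | $S$-predecessors |
|---|---|---|
| $o_u$ | none | $e_u$, if $u\ne 0$ |
| $e_u$ | $o_{u^-}$ | none |
| $c_0$ | $o_{n^+}$ | $V_0$ |
| $d_t$ | $W_t$ | $\{c_t\}\cup V_t$ |
| $c_{t+1}$ | $\{d_t\}\cup W_t$ | $V_{t+1}$ |

In each column, every listed set includes the predecessors of all its members. Hence $R$ and $S$ are transitive.

Sentences (1)–(6) hold by construction. For (3), note that the history continues after every letter other than $\langle z,\mathsf{acc}\rangle$, since the machine does not reject.

The exits in $W_t$ are exactly the $o_u$ with $u\in H_{t+1}$. So, for every $t$, the exits that are $R$-predecessors of $c_t$ are exactly the $o_u$ with $u\in H_t$. Their letters are in $\mathsf{ok}(q_t)$ and they belong to $V_t$, which gives (7). The entries and exits that are $S$-predecessors of $d_t$ are those in $V_t$, so (8) and (9) hold by the definition of $W_t$.

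If the machine accepts, then the history is finite, and so is the model. ∎
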